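# Identifiability of normal location-scale and skew-normal scale mixture copulas with unknown mixing distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what ranks reveal about normal location-scale mixture copulas and skew-normal scale mixture copulas. In every dimension, and with no assumption on the mixing distribution, the copula determines the pseudo-correlation matrix and, up to a change of scale, the mixing distribution. Unless it is Gaussian, it also determines the skewness vector and the mechanism that generates the skewness. In particular, the generalized hyperbolic and Azzalini–Capitanio skew-$t$ copulas are globally identifiable. The proof also shows that the copula of a scale mixture with an unbounded scale factor determines the latent marginals up to affine maps, even when the base density is an unknown member of a nonparametric class. As applications, we obtain a strongly consistent rank-based estimator of all parameters, including the mixing distribution, and we show that finitely many copula moments identify each skew-$t$ family.

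## 1. Introduction

When the marginals of a random vector are continuous but unknown, inference on its dependence structure rests on ranks, whose distribution depends only on the copula. A parameter can then be estimated consistently only if the copula determines it. For elliptical copulas, the pseudo-correlation $\rho$ is determined by Kendall's tau through
$$\tau=\frac2\pi\arcsin\rho,$$
whatever the generator [13]. The generator is harder to recover, a problem raised in [10]. Derumigny and Fermanian [8] proved that a regular generator is identifiable up to scale when the correlation matrix is not the identity. They treated the identity matrix under a prescribed tail limit.

Two asymmetric extensions are widely used: normal location-scale mixtures [3] and skew-normal scale mixtures [5]. They contain, respectively, the generalized hyperbolic (GH) skew-$t$ copula [7] and the Azzalini–Capitanio (AC) skew-$t$ copula [2, 16]. Extending work of Heinen and Valdesogo [11, 12], Lu [14] obtained Kendall's tau and Spearman's rho for both classes. Each coefficient depends jointly on the pseudo-correlation, the skewness and the mixing distribution, so the arcsine formula is lost. Lu examined invertibility numerically for a known mixing distribution and a single skewness parameter. For the general case, that paper notes that one needs either further copula moments or an assumption on the marginals.

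This leaves a basic question open: can the parameters be recovered from the copula at all? We know of no answer when the mixing distribution is unknown. Semiparametric results such as [4] assume that the mixture itself is observed. The rank-based method of [9] for skew-elliptical graphical models requires estimates of the skewness parameters as input. The argument of [8] starts from the arcsine formula and the known centre of symmetry, and neither is available under skewness.

Our main result, Theorem 2, answers the question completely. Across the union of the two classes, a non-Gaussian copula has exactly one parameter value, apart from the obvious change of scale. No moment, smoothness or tail condition is placed on the mixing distribution. We also list all parameter values that give a Gaussian copula.

The idea is to send one coordinate to infinity. If the latent density satisfies $f(x,y)/f(x_0,y)\to1$ as $y\to\infty$, the corresponding ratio of copula densities reveals the first latent marginal. A limit of this kind is used in [8, Proposition 4] for spherical laws. For a general mixing distribution no such limit is at hand. We show instead that an asymptotic expansion holds for most $y$, where "most" is measured by a conditional cumulative hazard. This measure depends only on the copula, so the expansion holds for two competing models along one common sequence.

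Section 2 defines the models. Section 3 states the identification results, and Section 4 applies them to estimation. Section 5 concludes, and Section 6 contains the proofs.

We write $\phi,\Phi$ for the standard normal pdf and cdf, and $\phi_d(\cdot;\mathrm P)$ for the pdf of $\mathrm N(0,\mathrm P)$. The cdf with density $2\phi(x)\Phi(ax)$ is $\Phi^{\mathrm s}(\cdot;a)$. The vectors $e_i$ form the standard basis, $x_-=\max(-x,0)$, and $\|\cdot\|$ is the operator norm. A tilde marks objects belonging to a second model. For a function $\ell$ of one variable,
$$\Delta_K\ell(y)=\ell(y+K)+\ell(y-K)-2\ell(y).$$

## 2. The models

### 2.1. The two copula classes

Fix $d\ge2$. Let $\Theta$ be the set of all $\theta=(\mathrm P,\alpha,\beta,F)$ in which $\mathrm P$ is a positive definite correlation matrix, $F$ is a distribution on $(0,\infty)$, and $\alpha,\beta\in\mathbb R^d$ satisfy $\alpha=0$ or $\beta=0$.

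**Definition 1.** For $\theta\in\Theta$, let $C_\theta$ be the copula of the latent vector
$$X=W\beta+\sqrt W Z,\tag{1}$$
where $W\sim F$ is independent of $Z$, and $Z$ has density $2\phi_d(z;\mathrm P)\Phi(\alpha^\top z)$.

The choice $\alpha=0$ gives the normal location-scale mixture copulas, and $\beta=0$ gives the skew-normal scale mixture copulas.

We use the following facts from [1, Chapter 5]. Put $\delta=\mathrm P\alpha/\sqrt{1+\alpha^\top\mathrm P\alpha}$. Then $\mathrm P-\delta\delta^\top$ is positive definite, $(\mathrm P,\delta)$ determines $\alpha$, and
$$\mathbb E\,e^{t^\top Z}=2e^{t^\top \mathrm Pt/2}\,\Phi(\delta^\top t).\tag{2}$$
Hence each pair $(X_i,X_j)$ is again of the form (1), with parameters $\rho=\mathrm P_{ij}$, $(\delta_i,\delta_j)$, $(\beta_i,\beta_j)$ and $F$.

**Remark 1.** For $c>0$, the vector $\sqrt c\,X$ has the same copula as $X$. Its parameter is
$$\theta^{(c)}=\big(\mathrm P,\ \alpha,\ \beta/\sqrt c,\ F(\cdot/c)\big).$$

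### 2.2. Tilted scale mixtures

Much of our argument does not use normality.

**Definition 2.** A probability density $f$ on $\mathbb R^2$ is a *tilted scale mixture* if
$$f(x)=e^{b^\top x}\int_{(0,\infty)}e^{-U(\sqrt s\,x)}\,dG(s),\qquad x\ne0.\tag{3}$$
Here $b\in\mathbb R^2$, the function $U\in C^2(\mathbb R^2)$ satisfies $c_1\mathrm I\le\nabla^2U\le c_2\mathrm I$ for some $c_1,c_2>0$, and $G$ is a measure with $\int e^{-\varepsilon s}dG(s)<\infty$ for all $\varepsilon>0$. We put $s_0=\inf\operatorname{supp}G$.

We call $f$ *regular* if either $s_0=0$, or $\nabla^2U(z_1,z_2)$ converges as $z_2\to+\infty$, locally uniformly in $z_1$, to a matrix $B(z_1)$ whose entries $B_{12}$ and $B_{22}$ are constant.

By dominated convergence, such a density is positive and $C^2$ away from the origin. If $Z$ has density $e^{-U}$ with $U$ as above, and $W>0$ is independent of $Z$, then $\sqrt WZ$ has a density of this form. In that case $s_0=0$ exactly when $W$ is unbounded.

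**Remark 2.** For $d=2$, the density of (1) has the form (3), with
$$b=\mathrm P^{-1}\beta,\qquad U(z)=\tfrac12z^\top\mathrm P^{-1}z-\log\Phi(\alpha^\top z),\qquad dG(s)\propto s\,e^{-\beta^\top\mathrm P^{-1}\beta/(2s)}\Pr(1/W\in ds).$$
The function $\omega=-(\log\Phi)''$ takes values in $(0,1)$, with $\omega(-\infty)=1$ and $\omega(+\infty)=0$. Since $\nabla^2U(z)=\mathrm P^{-1}+\omega(\alpha^\top z)\alpha\alpha^\top$, the density is regular, with
$$B(z_1)=\begin{cases}\mathrm P^{-1}+1\{\alpha_2<0\}\,\alpha\alpha^\top,&\alpha_2\ne0,\\ \mathrm P^{-1}+\alpha_1^2\,\omega(\alpha_1z_1)\,e_1e_1^\top,&\alpha_2=0.\end{cases}\tag{4}$$

## 3. Identification from the copula

Suppose that $X$ and $\tilde X$ have positive densities, marginal cdf's $H_i$ and $\tilde H_i$, and the same copula. Then
$$\tilde X=_d\big(T_1(X_1),\dots,T_d(X_d)\big),\qquad T_i=\tilde H_i^{-1}\circ H_i,$$
and each $T_i$ is an increasing homeomorphism of $\mathbb R$. We first show that these maps are affine, apart from one explicit exception, and then identify the parameters.

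### 3.1. The latent marginals

**Theorem 1.** *If two tilted scale mixtures with $s_0=\tilde s_0=0$ have the same copula, then $T_1$ and $T_2$ are affine.*

Here the base density and the mixing measure are both unknown, and both may differ between the two models. Some condition on the mixing measure is necessary, because all product densities have the same copula. For the model (1), however, the only obstruction is a constant mixing variable together with independence.

**Proposition 1.** *Let $d=2$ and $C_\theta=C_{\tilde\theta}$. If $T_1$ is not affine, then one of the two parameters has $F$ degenerate, $\rho=0$, $\alpha_1\neq0$ and $\alpha_2=0$. In particular, the copula is then the independence copula.*

### 3.2. The copula parameters

**Theorem 2.** *Let $d\ge2$ and $\theta,\tilde\theta\in\Theta$.*

*(i) $C_\theta$ is a Gaussian copula if and only if $F$ is degenerate and either $\alpha=0$, or $\alpha$ is a multiple of $e_i$ for an index $i$ with $\mathrm P_{ij}=0$ for all $j\ne i$. Its correlation matrix is then $\mathrm P$.*

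*(ii) If $C_\theta$ is not Gaussian, then $C_{\tilde\theta}=C_\theta$ if and only if $\tilde\theta=\theta^{(c)}$ for some $c>0$.*

Thus the copula always determines $\mathrm P$, as in the elliptical case, and it always determines $F$ up to scale. Since $\theta$ and $\tilde\theta$ may lie in different classes, the theorem also separates the two mechanisms of asymmetry.

### 3.3. GH and skew-$t$ copulas

A GH copula has $\alpha=0$ and a mixing density proportional to $w^{\lambda-1}e^{-(\psi w+\chi/w)/2}$. The two skew-$t$ copulas have the inverse gamma mixing distribution $\mathrm{IG}(\nu/2,\nu/2)$ with $0<\nu<\infty$.

**Corollary 1.**

*(i) A copula belongs to both classes if and only if it is a normal scale mixture copula.*

*(ii) A GH copula determines $\mathrm P$ and $\lambda$, and it determines $(\beta,\chi,\psi)$ up to replacement by $(\beta/\sqrt c,\,c\chi,\,\psi/c)$.*

*(iii) The GH skew-$t$ copula determines $(\mathrm P,\beta,\nu)$, and the AC skew-$t$ copula determines $(\mathrm P,\alpha,\nu)$.*

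## 4. Invertibility and rank-based estimation

### 4.1. Unknown mixing distribution

Let $\Theta_1\subset\Theta$ be defined by the normalization $\int w(1+w)^{-1}dF(w)=1/2$. For each $\theta$, exactly one $\theta^{(c)}$ lies in $\Theta_1$. We use weak convergence for $F$ and put
$$J(\theta)=\|\mathrm P^{-1}\|+|\alpha|+|\beta|.$$

Let $\hat C_n$ be the empirical copula of $n$ independent observations with copula $C_\theta$, $\theta\in\Theta_1$, and arbitrary continuous marginals. Put $\varepsilon_n=n^{-1/2}\log n$. Let $\hat\theta_n\in\Theta_1$ come within $\varepsilon_n$ of the infimum of
$$\vartheta\mapsto\|C_\vartheta-\hat C_n\|_\infty+\varepsilon_nJ(\vartheta).\tag{5}$$
This criterion is continuous and $\Theta_1$ is separable, so a measurable choice exists. The estimator uses only ranks, and it does not penalize the mixing distribution.

**Theorem 3.** *For every $\theta\in\Theta_1$, almost surely $\hat{\mathrm P}_n\to\mathrm P$ and $\hat F_n\to F$ weakly. If $C_\theta$ is not Gaussian, then also $(\hat\alpha_n,\hat\beta_n)\to(\alpha,\beta)$ almost surely.*

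In particular, if $C_\theta$ is not a normal scale mixture copula, the estimator eventually selects the correct class.

### 4.2. Finitely many moments for skew-$t$ copulas

Each skew-$t$ family has $p=d(d+1)/2+1$ parameters. The next result shows that the additional moments called for in [14] exist. Nine moments suffice in the bivariate case.

**Proposition 2.** *Let $\{C_t\}$ be the GH or the AC skew-$t$ family. There are finite measures $\mu_1,\dots,\mu_{2p+1}$ on $(0,1)^d$ such that $t\mapsto\big(\int C_t\,d\mu_k\big)_{k\le 2p+1}$ is injective on the entire parameter space.*

## 5. Concluding remarks

Asymmetry destroys the arcsine formula but not identification. In both classes, the ranks contain the whole latent model, and no assumption on the observed marginals is needed to recover it.

Our results give no rate of convergence. It remains open whether $\mathrm P$ can be estimated at the rate $n^{-1/2}$ when $F$ is unknown. We also do not decide whether Kendall's tau and Spearman's rho alone identify the equi-skew and single-skew subfamilies of [14].

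## 6. Mathematical proofs

### 6.1. Useful lemmas

**Lemma 1.** *Let $p$ be a positive, integrable $C^2$ function on $[y_0,\infty)$. Put $\ell=\log p$ and $\Lambda(y)=-\log\int_y^\infty p$. Let $\kappa\ge0$. Suppose that $\liminf_{y\to\infty}\ell''(y)\ge-\kappa$ and, if $\kappa>0$, that $\ell'(y)/y\to-\kappa$. Then, for $K>0$ and $y_1\geq y_0+K$,*
$$\int_{y_1}^Y\big|\Delta_K\ell+\kappa K^2\big|\,d\Lambda=o(\Lambda(Y)),\qquad Y\to\infty.$$

**Proof.** Let $h=\Lambda'>0$, and note that $\Lambda\to\infty$. Since
$$\Delta_K\ell(y)=\int_{-K}^K(K-|t|)\,\ell''(y+t)\,dt,$$
the negative part of $\Delta_K\ell+\kappa K^2$ tends to zero.

Suppose first that $\kappa>0$. L'Hôpital's rule gives $h(y)\sim\kappa y$, so $\Lambda(y)\sim\kappa y^2/2$. Moreover,
$$\int_{y_1}^Y\Delta_K\ell\,dy=\int_{Y-K}^Y[\ell(t+K)-\ell(t)]\,dt+O(1)=-\kappa K^2Y+o(Y).$$
Hence $\int_{y_1}^Y|\Delta_K\ell+\kappa K^2|\,dy=o(Y)$. The claim follows because $h=O(Y)$ on $[y_1,Y]$.

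Now let $\kappa=0$. It suffices to bound $\int_{y_1}^Y h\,\Delta_K\ell\,dy$ from above by $o(\Lambda(Y))$.

Given $\varepsilon>0$, the functions $y\mapsto e^{\varepsilon y^2/2}p(y+t)$, $t\ge0$, are log-convex on a common half-line. So is their integral over $t$, which means that $h'\le\varepsilon$ there. Thus $(h^2)'\le2\varepsilon\Lambda'$ eventually, and so $h^2=o(\Lambda)$. It follows that $(\sqrt\Lambda)'\to0$ and
$$N(y):=\Lambda(y+K)-\Lambda(y)=o\big(\sqrt{\Lambda(y)}\big).$$

We have $\ell=\log h-\Lambda$. The inequality $\log t\le t-1$ gives $h\,\Delta_K\log h\le\Delta_Kh$, so
$$\int_{y_1}^Yh\,\Delta_K\log h\,dy\le N(Y)-N(Y-K)+O(1)\le N(Y)+O(1).$$
Next, $-\Delta_K\Lambda(y)=N(y-K)-N(y)$. Shifting the variable in the first term and using $hN\geq0$, we get
$$-\int_{y_1}^Yh\,\Delta_K\Lambda\,dy\le\int_{y_1}^{Y-K}[h(y+K)-h(y)]\,N(y)\,dy+O(1)=\tfrac12N(Y-K)^2+O(1).$$
Both bounds are $o(\Lambda(Y))$. ∎

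For a regular tilted scale mixture and a point $x_0\in\mathbb R$, define $\kappa$, $\eta$ and a convex function $q$ as follows. All three are zero if $s_0=0$. Otherwise,
$$\kappa=s_0B_{22},\qquad \eta=s_0B_{12},\qquad q''(x)=s_0B_{11}(\sqrt{s_0}\,x),\qquad q(x_0)=q'(x_0)=0.$$

**Lemma 2.** *Let $f$ be a regular tilted scale mixture, and put $\ell(y)=\log f(x_0,y)$.*

*(i) We have $\liminf_{y\to\infty}\ell''(y)\ge-\kappa$. If $\kappa>0$, then $\ell'(y)/y\to-\kappa$.*

*(ii) Suppose that $y_n\to\infty$ and $\Delta_K\ell(y_n)\to-\kappa K^2$ for every positive integer $K$. Then there are numbers $m_n$ with $m_n/y_n\to-\eta$ such that, for every $x\in\mathbb R$,*
$$\log\frac{f(x,y_n)}{f(x_0,y_n)}=m_n(x-x_0)-q(x)+o(1).$$

**Proof.** Write $\zeta=(x_0,y)^\top$ with $y\geq1$, and put $g=\nabla U(0)$. Let $S$ have the probability law proportional to $e^{-U(\sqrt s\,\zeta)}dG(s)$. We use the identity $\nabla U(z)=g+\bar B(z)z$, where $\bar B(z)=\int_0^1\nabla^2U(tz)\,dt$.

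*Step 1: $S$ concentrates at $s_0$.* For $s>s'>0$, integrating the derivative in $s$ gives
$$U(\sqrt s\,\zeta)-U(\sqrt{s'}\zeta)\ge\frac{c_1}2|\zeta|^2(s-s')-|g||\zeta|\sqrt{s-s'}\ge\frac{c_1}4|\zeta|^2(s-s')-\frac{|g|^2}{c_1}.$$
Therefore, for every $\varepsilon>0$,
$$\mathbb E[S;\,S>s_0+2\varepsilon]\le\frac{e^{|g|^2/c_1}}{G((0,s_0+\varepsilon])}\int_{s>s_0+2\varepsilon}s\,e^{-c_1|\zeta|^2(s-s_0-\varepsilon)/4}\,dG(s)\longrightarrow0$$
as $y\to\infty$. Thus $\mathbb E|S-s_0|\to0$.

*Step 2: proof of (i).* Put $\sigma(s)=-\sqrt s\,\nabla U(\sqrt s\,\zeta)$. Then
$$\ell'=b_2+\mathbb E\,\sigma_2(S),\qquad \ell''=\operatorname{Var}\sigma_2(S)-\mathbb E\big[S\,\partial_{22}U(\sqrt S\,\zeta)\big].$$
As $s\to s_0$ and $y\to\infty$,
$$\sigma(s)/y\to-(\eta,\kappa)^\top,\qquad s\,\partial_{22}U(\sqrt s\,\zeta)\to\kappa.\tag{6}$$
This follows from the bound on the Hessian if $s_0=0$, and from its convergence if $s_0>0$. Both expressions in (6) are bounded by a constant multiple of $1+s$, so Step 1 gives (i).

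*Step 3: an expansion around a median.* Take $y=y_n$ and write $\zeta_n$ for $\zeta$. Let $s_n$ be a median of $S$, and put $\xi_n=y_n(S-s_n)$. By Step 1, $s_n\to s_0$. For fixed $z\in\mathbb R^2$, Taylor's formula gives
$$\frac{f(\zeta_n+z)}{f(\zeta_n)}=e^{b^\top z}\,\mathbb E\exp\{\sigma(S)^\top z-R_n(S,z)\},$$
where
$$R_n(s,z)=s\int_0^1(1-t)\,z^\top\nabla^2U\big(\sqrt s(\zeta_n+tz)\big)z\,dt.$$

As $s\to s_0$ and $n\to\infty$, $R_n(s,z)$ has a limit $R(z)$. It satisfies $R(\pm Ke_2)=\kappa K^2/2$ and $R((x-x_0)e_1)=q(x)$. Also $0\le R_n(s,z)\le c_2s|z|^2$. Treating $s\le s_0+\varepsilon$ and $s>s_0+\varepsilon$ separately, we obtain
$$\sup_{s\ge s_0}\frac{|R_n(s,z)-R(z)|}{1+y_n|s-s_n|}\to0.$$

Next, $\sigma'(s)=-g/(2\sqrt s)-A(s)\zeta_n$, where $A(s)=\frac12(\bar B+\nabla^2U)(\sqrt s\,\zeta_n)$ lies between $c_1\mathrm I$ and $c_2\mathrm I$. Hence
$$\sigma(S)-\sigma(s_n)=-(\sqrt S-\sqrt{s_n})\,g-\xi_na_n.$$
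For large $n$, the random vector $a_n$ has norm at most $2c_2$ and second component at least $c_1/2$. Moreover, $|\sqrt S-\sqrt{s_n}|\le(1+|\xi_n|)/\sqrt{y_n}$. Altogether,
$$\log\frac{f(\zeta_n+z)}{f(\zeta_n)}=(b+\sigma(s_n))^\top z-R(z)+\log M_n(z),\qquad M_n(z)=\mathbb E\,e^{-\xi_na_n^\top z+r_n(z)},\tag{7}$$
where $|r_n(z)|\le o(1)(1+|\xi_n|)$ with a deterministic $o(1)$.

*Step 4: proof of (ii).* Add (7) for $z=Ke_2$ and $z=-Ke_2$. The hypothesis then gives $M_n(Ke_2)M_n(-Ke_2)\to1$. Since $s_n$ is a median,
$$M_n(\mp Ke_2)\ge(1-o(1))\,\mathbb E\big[e^{Kc_1|\xi_n|/4};\,\pm\xi_n\ge0\big]\ge\tfrac12-o(1).$$
Each factor therefore has upper limit at most $2$, and so
$$\limsup_n\,\mathbb E\,e^{Kc_1|\xi_n|/4}\le4\qquad\text{for every positive integer }K.$$
The bound does not depend on $K$, so Markov's inequality gives $\xi_n\to0$ in probability. The same bound gives uniform integrability, and hence $M_n(z)\to1$ for every $z$. Now take $z=(x-x_0)e_1$ and $m_n=b_1+\sigma_1(s_n)$ in (7), and use (6). ∎

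**Lemma 3.** *Let $f$ and $\tilde f$ be regular tilted scale mixtures with the same copula. Then $T_1$ and $T_2$ are $C^1$ with positive derivatives. Fix $x_0$ with $\int f(x_0,y)\,dy<\infty$. Define $q$ at $x_0$ and $\tilde q$ at $T_1(x_0)$. If $T_1$ is not affine, then:*

*(i) $\eta=\tilde\eta=0$;*

*(ii) at least one of $q,\tilde q$ is not a polynomial of degree at most two;*

*(iii) $s_0>0$ and $\tilde s_0>0$.*

**Proof.** The marginal laws are equivalent to Lebesgue measure. Hence each $T_i$ maps null sets to null sets and is locally absolutely continuous. Therefore
$$f(x,y)=\tilde f\big(T_1(x),T_2(y)\big)\,T_1'(x)\,T_2'(y)\tag{8}$$
almost everywhere. Fix $y\notin\{0,T_2^{-1}(0)\}$ for which (8) holds for almost all $x$. Then $T_1'$ agrees almost everywhere with a positive continuous function, so $T_1$ is $C^1$. The same holds for $T_2$. By continuity, (8) holds except at two points at most.

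Let $\ell,\Lambda$ be as in Lemma 1 for $f(x_0,\cdot)$, and let $\tilde\ell,\tilde\Lambda$ correspond to $\tilde f(T_1(x_0),\cdot)$. By (8), the latter function is integrable, and for large $y$,
$$\tilde\Lambda(T_2(y))=\Lambda(y)+\log T_1'(x_0).$$
Thus both models are measured on the same hazard scale. Put
$$E_n(y)=\sum_{K=1}^n\Big(\big|\Delta_K\ell(y)+\kappa K^2\big|+\big|(\Delta_K\tilde\ell)(T_2(y))+\tilde\kappa K^2\big|\Big).$$
For each fixed $n$, Lemmas 1 and 2(i) give $\int^YE_n\,d\Lambda=o(\Lambda(Y))$. We may therefore choose $y_n\ge n$ with $E_n(y_n)\le1/n$.

Lemma 2(ii) now applies to $f$ along $y_n$ and to $\tilde f$ along $T_2(y_n)$. With (8), it shows that for every $x$,
$$m_n(x-x_0)-\tilde m_n\big(T_1(x)-T_1(x_0)\big)\longrightarrow q(x)-\tilde q(T_1(x))+\log\frac{T_1'(x)}{T_1'(x_0)}.\tag{9}$$

Suppose that $(m_n,\tilde m_n)$ is unbounded. Divide (9) by its norm and pass to a subsequence. This gives a nontrivial linear relation between $x-x_0$ and $T_1(x)-T_1(x_0)$, so $T_1$ is affine, contrary to assumption. The sequence is thus bounded, which proves (i).

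Along a convergent subsequence, (9) yields constants $m,\tilde m$ and $c>0$ such that $T_1$ carries the measure $c\,e^{mx-q(x)}dx$ onto $e^{\tilde mt-\tilde q(t)}dt$. In particular, the two measures have finite mass on the same tails.

Suppose that $q$ and $\tilde q$ both have degree at most two. There are three cases.

- If both tails have finite mass, the measures are Gaussian with equal total mass. Their quantile map $T_1$ is affine.
- If exactly one tail has finite mass, both densities are exponentials of nonconstant affine functions. Equating the masses of that tail shows that $T_1$ is affine.
- If neither tail has finite mass, both densities are constant, and so is $T_1'$.

Each case is a contradiction, which proves (ii).

By (ii), at least one of $s_0,\tilde s_0$ is positive. The first measure is finite exactly when $s_0>0$, and the second exactly when $\tilde s_0>0$. This proves (iii). ∎

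**Lemma 4.** *Let $X$ and $\tilde X$ be of the form (1). Suppose that $\tilde X=_d\mu+\mathrm DX$, where $\mu\in\mathbb R^d$ and $\mathrm D$ is a positive diagonal matrix. Then $\tilde{\mathrm P}=\mathrm P$, $\tilde\alpha=\alpha$ and $\tilde F=F(\cdot/c)$ for some $c>0$. If $F$ is nondegenerate, then also $\tilde\beta=\beta/\sqrt c$.*

**Proof.** If a mixing variable is constant, its location term can be absorbed into $\mu$. We may thus assume that $\beta=0$ when $F$ is degenerate, and likewise for the second model. Put $\Sigma=\mathrm D\mathrm P\mathrm D$.

*Case 1: $\beta=\tilde\beta=0$.* By analytic continuation of (2), the characteristic function of $X$ is
$$\mathbb E\Big[e^{-Wt^\top\mathrm Pt/2}\big\{1+i\,\gamma(\sqrt W\,\delta^\top t)\big\}\Big],\qquad \gamma(u)=\sqrt{2/\pi}\int_0^ue^{v^2/2}dv.$$
Its real part is positive, and the same is true for $\tilde X$. If $\mu\ne0$, any $t$ with $\mu^\top t=\pi$ gives a contradiction. Hence $\mu=0$.

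Equating real parts gives $\mathbb E\,e^{-\tilde Wt^\top\tilde{\mathrm P}t/2}=\mathbb E\,e^{-Wt^\top\Sigma t/2}$. Comparing level sets shows that $\Sigma=c\tilde{\mathrm P}$ for some $c>0$. Thus $\mathrm D=\sqrt c\,\mathrm I$ and $\tilde{\mathrm P}=\mathrm P$, and uniqueness of Laplace transforms gives $\tilde W=_dcW$. Since $\gamma$ is strictly increasing, equality of the imaginary parts forces $\tilde\delta^\top t=\delta^\top t$ for all $t$. Hence $\tilde\alpha=\alpha$.

*Case 2: one of $\beta,\tilde\beta$ is nonzero.* By symmetry, let $\beta\ne0$. Then $\alpha=0$ and $F$ is nondegenerate.

We first show that $\tilde\alpha=0$. Suppose not, so that $\tilde\beta=0$ and $\tilde\delta\neq0$. Let $M(t)=\mathbb E\,e^{t^\top\tilde X}$ and $\Psi(a)=\mathbb E\,e^{aW}$, allowing the value $+\infty$. The first model gives
$$M(t)=e^{\mu^\top t}\,\Psi(u(t)),\qquad u(t)=(\mathrm D\beta)^\top t+\tfrac12t^\top\Sigma t.\tag{10}$$
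For the second model, put $v(t)=\frac12[t^\top\tilde{\mathrm P}t-(\tilde\delta^\top t)_-^2]$, which is positive for $t\ne0$. For every $\varepsilon>0$ there is $k_\varepsilon>0$ such that
$$k_\varepsilon e^{-(1+\varepsilon)x_-^2/2}\le\Phi(x)\le e^{-x_-^2/2}.$$
By (2), for each $t$ and each $a<v(t)$ there is therefore $k>0$ with
$$k\,\tilde\Psi(r^2a)\le M(rt)\le2\,\tilde\Psi(r^2v(t))\qquad\text{for all }r>0.\tag{11}$$

Suppose that $\Psi$ is finite everywhere. Choose $t$ with $\tilde\delta^\top t>0$, and then $\lambda>1$ with $v(-\lambda t)<v(t)$. By (11), the ratio $M(-\lambda rt)/M(rt)$ is bounded in $r$. However, $(\log\Psi)'\ge\mathbb EW>0$ on $[0,\infty)$, and $u(-\lambda rt)-u(rt)$ grows like a positive multiple of $r^2$. By (10), the ratio tends to infinity, a contradiction.

Suppose instead that $a^*=\sup\{a:\Psi(a)<\infty\}$ is finite. By (10), the interior of $\{M<\infty\}$ is the ellipsoid $\{u<a^*\}$, which is nonempty because $a^*\geq0$ and $\beta\ne0$. By (11), this set also equals $\{v<\tilde a^*\}$, so $0<\tilde a^*<\infty$. Its boundary contains half of the surface $\{t^\top\tilde{\mathrm P}t=2\tilde a^*\}$. Two ellipsoidal surfaces that share a relatively open piece coincide. Hence $v(t)=\frac12t^\top\tilde{\mathrm P}t$ on the whole surface, contradicting $\tilde\delta\ne0$.

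Thus $\tilde\alpha=0$. According to the first model, the common density $f$ of $\tilde X$ and $\mu+\mathrm DX$ satisfies
$$\log f(x)=(\Sigma^{-1}\mathrm D\beta)^\top x+L(Q(x)),\qquad Q(x)=(x-\mu)^\top\Sigma^{-1}(x-\mu),\tag{12}$$
where
$$L(r)=\text{const}+\log\int w^{-d/2}\exp\Big\{-\frac r{2w}-\frac w2\,\beta^\top\mathrm P^{-1}\beta\Big\}\,dF(w).$$
Here $L'<0$, and $L''>0$ because $F$ is nondegenerate. With $\zeta=\Sigma^{-1}(x-\mu)$,
$$\nabla^2\log f(x)=2L'(Q(x))\,\Sigma^{-1}+4L''(Q(x))\,\zeta\zeta^\top.$$
Its smallest eigenvalue $\lambda(x)$ is at least $2L'(Q(x))\|\Sigma^{-1}\|$. Equality holds when $x-\mu$ is orthogonal to a leading eigenvector of $\Sigma^{-1}$. Since $d\ge2$ and $L'$ is strictly increasing, $\lambda$ is nonconstant, and every minimizing sequence for $\lambda$ in $\mathbb R^d\setminus\{0,\mu\}$ converges to $\mu$.

In particular, $f$ is not Gaussian, so $\tilde F$ is nondegenerate. The same argument for the second model shows that these sequences converge to $0$. Hence $\mu=0$.

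Now compare the even parts of (12) for the two models. Their level sets give $\Sigma=c\tilde{\mathrm P}$, so $\mathrm D=\sqrt c\,\mathrm I$ and $\tilde{\mathrm P}=\mathrm P$. Replace $X$ by $\sqrt c\,X$, whose parameter is $\theta^{(c)}$. The odd parts then give $\tilde\beta=\beta/\sqrt c$. Finally, the even parts and uniqueness of Laplace transforms give $\tilde F=F(\cdot/c)$. ∎

### 6.2. Proofs of the results in Section 3

**Proof of Theorem 1.** Both densities are regular, so $T_1$ is affine by Lemma 3(iii). Exchanging the coordinates gives the same for $T_2$. ∎

**Proof of Proposition 1.** By Remark 2, Lemma 3 applies. Exchanging the models if necessary, we may assume that $q$ is not a polynomial of degree at most two. By (4), $\alpha_2=0$ and $\alpha_1\ne0$, and hence $\beta=0$.

Parts (i) and (iii) of Lemma 3 show that $B_{12}=0$ in both models. The same holds after changing the sign of both second coordinates, since this leaves $T_1$ unchanged. By (4), each model therefore satisfies
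$$\frac{\rho}{1-\rho^2}=\alpha_1\alpha_2\,1\{\alpha_2<0\}=\alpha_1\alpha_2\,1\{\alpha_2>0\}.$$
It follows that $\rho=\tilde\rho=0$ and $\tilde\alpha_1\tilde\alpha_2=0$. In each model, the coordinates are thus independent given the mixing variable.

It remains to show that $F$ is degenerate. Suppose not. For $y\ne0$, put
$$\Gamma(x,y)=\Pr(X_1\le x\mid X_2=y)=\mathbb E\big[\Phi^{\mathrm s}(x/\sqrt W;\alpha_1)\mid X_2=y\big].$$
The conditional law of $W$ is proportional to $w^{-1/2}e^{-y^2/(2w)}dF(w)$. The derivative of $\Gamma$ with respect to $y^2$ is therefore $-1/2$ times the conditional covariance of $\Phi^{\mathrm s}(x/\sqrt W;\alpha_1)$ and $1/W$. Consequently:

- for $x\ne0$, $\Gamma(x,y)$ is a strictly monotone function of $|y|$;
- $\Gamma(0,y)=\Phi^{\mathrm s}(0;\alpha_1)\ne1/2$.

By (8), $\Gamma(x,y)=\tilde\Gamma(T_1(x),T_2(y))$ whenever $y\neq0$ and $T_2(y)\ne0$.

If $\tilde\alpha_2\ne0$, then $\tilde\alpha_1=0$ and $\tilde\beta=0$. This gives $\tilde\Gamma(0,\cdot)\equiv1/2$, which contradicts the two properties above. Hence $\tilde\alpha_2=0$.

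Since $\alpha_2=\tilde\alpha_2=0$, the first paragraph, with the coordinates exchanged, shows that $T_2$ is affine. The conditional law of $\tilde W$ given $\tilde X_2=y$ depends only on $|y|$, so $\tilde\Gamma$ is even in $y$. Thus $\Gamma(1,\cdot)$ is symmetric about $T_2^{-1}(0)$, and strict monotonicity in $|y|$ forces $T_2(0)=0$. After rescaling $\tilde X$ as in Remark 1, we may assume that $T_2$ is the identity.

The density of $\tilde X_2$ is then even. It is also $e^{\tilde\beta_2y}$ times an even function, so $\tilde\beta_2=0$. For all $x$ and all $y\ne0$, we obtain
$$\int\frac{e^{-y^2/(2w)}}{\sqrt w}\,\Phi^{\mathrm s}\Big(\frac x{\sqrt w};\alpha_1\Big)dF(w)=\int\frac{e^{-y^2/(2w)}}{\sqrt w}\,\Phi^{\mathrm s}\Big(\frac{T_1(x)-\tilde\beta_1w}{\sqrt w};\tilde\alpha_1\Big)d\tilde F(w).$$
Letting $x\to\infty$ and using uniqueness of Laplace transforms gives $F=\tilde F$. Using uniqueness again, together with continuity in $w$, shows that the two factors $\Phi^{\mathrm s}$ agree for all $x$ and all $w>0$ in the support of $F$. Hence
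$$T_1(\sqrt w\,z)=\tilde\beta_1w+\sqrt w\,t(z)$$
for a function $t$ that does not depend on $w$.

Differentiate this identity at two support points $w<w'$. We get $T_1'(ax)=T_1'(x)$ for all $x$, where $a=\sqrt{w/w'}<1$. By iteration and continuity at zero, $T_1'$ is constant, a contradiction. ∎

**Proof of Theorem 2.** Call a parameter *exceptional* if it satisfies the condition in (i). If $\theta$ is exceptional, then either $X$ is normal, or one coordinate is independent of the others and those are jointly normal. In both cases $C_\theta$ is the Gaussian copula with matrix $\mathrm P$.

We claim that if $C_\theta=C_{\tilde\theta}$ and some $T_i$ is not affine, then one of the two parameters is exceptional with $\alpha\ne0$.

Apply Proposition 1 to the pairs $(i,j)$, $j\ne i$. Each pair is independent. Moreover, one of the models, say $\theta$, has $F$ degenerate and $\delta_i\ne0$. Now compare $(X_i,X_j)$ with a standard bivariate normal vector, which has the same copula. Since $X_i$ is not normal, the first quantile map is not affine. The normal vector has zero skewness, so the conclusion of Proposition 1 must hold for $(X_i,X_j)$. Thus $\mathrm P_{ij}=0$ and $\delta_j=0$ for every $j\ne i$. As $\alpha$ is proportional to $\mathrm P^{-1}\delta=\delta_ie_i$, the claim follows.

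To finish (i), suppose that $C_\theta$ is Gaussian, and take $\tilde X$ normal with $\tilde\alpha=\tilde\beta=0$ and $\tilde W=1$. If all $T_i$ are affine, Lemma 4 shows that $\alpha=0$ and $F$ is degenerate. Otherwise the claim shows that $\theta$ is exceptional.

For (ii), sufficiency is Remark 1. Conversely, suppose that $C_\theta=C_{\tilde\theta}$ is not Gaussian. By the claim, all $T_i$ are affine, so Lemma 4 applies. It gives $\tilde\theta=\theta^{(c)}$ if $F$ is nondegenerate. If $F$ is degenerate, then $\tilde\alpha=\alpha\ne0$ by (i). Hence $\beta=\tilde\beta=0$, and again $\tilde\theta=\theta^{(c)}$. ∎

**Proof of Corollary 1.** Suppose that $C_\theta=C_{\tilde\theta}$ with $\alpha=0$ and $\tilde\beta=0$. By Theorem 2, either the copula is Gaussian or $\beta=0$. This gives (i), the converse being clear.

The mixing distributions in (ii) and (iii) are nondegenerate, so Theorem 2(ii) applies. Multiplying $W$ by $c$ changes $(\lambda,\chi,\psi)$ into $(\lambda,c\chi,\psi/c)$, which gives (ii). It changes $\mathrm{IG}(\nu/2,\nu/2)$ into $\mathrm{IG}(\nu/2,c\nu/2)$. This forces $\tilde\nu=\nu$ and $c=1$, which gives (iii). ∎

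### 6.3. Proofs of the results in Section 4

**Proof of Theorem 3.** Convergence of parameters implies convergence in law of the vectors (1). Since their marginals are continuous, it implies uniform convergence of the copulas. This gives the continuity asserted after (5).

By [6], $\|\hat C_n-C_\theta\|_\infty=O\big(\sqrt{\log\log n/n}\big)$ almost surely. Comparing (5) at $\hat\theta_n$ and at $\theta$, we find that almost surely
$$J(\hat\theta_n)\le J(\theta)+2\ \text{ eventually},\qquad \|C_{\hat\theta_n}-C_\theta\|_\infty\to0.$$
It therefore suffices to show that any deterministic sequence $\theta_n\in\Theta_1$ with these two properties has a subsequence converging in $\Theta_1$. Every such limit has copula $C_\theta$, and Theorem 2 with the normalization then identifies the stated components.

Along a subsequence, $(\mathrm P_n,\alpha_n,\beta_n)$ converges to an admissible triple, and $F_n$ converges weakly on $[0,\infty]$. By Skorokhod's theorem, we may assume that $W_n\to W_*$ and $Z_n\to Z_*$ almost surely, with the two sequences independent. The normalization passes to the limit, so $W_*$ is neither almost surely $0$ nor almost surely $\infty$. We must rule out mass at these two endpoints.

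We first observe that there cannot be numbers $r_n>0$ and an event $E$ with $0<\Pr(E)<1$ such that
$$\Pr\big(\{|X_{n,i}|\le r_n\}\,\triangle\,E\big)\to0,\qquad i=1,2.\tag{13}$$
Indeed, on the uniform scale these events correspond to intervals $I_{n,1},I_{n,2}\subset[0,1]$. Along a subsequence, they converge to intervals $I_1,I_2$ of length $\Pr(E)$. By (13) and uniform convergence of the copulas, the first bivariate margin of $C_\theta$ gives no mass to $I_1\times I_2^{\,c}$. This is impossible, since its density is positive almost everywhere.

The density of $Z_{n,i}$ is at most $2\phi(0)<1$. Hence $\Pr(|X_{n,i}|\le r,\ W_*=\infty)\to0$ for each fixed $r$. On $\{W_*<\infty\}$, the vector $X_n$ converges to a finite limit. So (13) holds with $E=\{W_*<\infty\}$ if $r_n\to\infty$ slowly enough. It follows that $W_*<\infty$ almost surely.

The limit of $X_{n,i}$ is now zero on $\{W_*=0\}$ and almost surely nonzero elsewhere. So (13) holds with $E=\{W_*=0\}$ if $r_n\to0$ slowly enough. It follows that $W_*>0$ almost surely. ∎

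**Proof of Proposition 2.** We combine Corollary 1(iii) with the generic projection argument of [15].

In the GH case, split the parameter space into finitely many pieces according to which coordinates of $\beta$ vanish. In the AC case, use a single piece. Each piece is an open subset of a Euclidean space of dimension at most $p$.

On each piece, the joint and marginal cdf's of (1) are $C^1$ in $(t,x)$. To see this, condition on $W=w$ and differentiate under the integral. The following bounds hold locally uniformly in $(t,x)$:

- the derivatives in $(\mathrm P,\alpha)$ are bounded;
- the derivative in $x_i$ is at most $w^{-1/2}$, which is integrable;
- the derivative in $\beta_i\ne0$ has absolute value at most $\sqrt w\,\phi((x_i-w\beta_i)/\sqrt w)$, which is bounded;
- the inverse gamma density has an integrably dominated derivative in $\nu$.

The marginal densities are positive. By the implicit function theorem, $t\mapsto C_t(u)$ is $C^1$ on each piece for every $u\in(0,1)^d$.

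Cover the pieces by countably many closed balls $K_m$, each contained in one piece. Let $(u_j)$ be dense in $(0,1)^d$, and let $L_{jm}$ be a Lipschitz constant of $t\mapsto C_t(u_j)$ on $K_m$. Choose $a_j>0$ with $a_j(1+\max_{m\le j}L_{jm})\le2^{-j}$. Let $\mu_k$ put mass $a_j\gamma_{kj}$ at $u_j$, where the $\gamma_{kj}$ are independent and uniform on $[0,1]$. The moment map $\mathcal M(t)=(\int C_t\,d\mu_k)_{k\le2p+1}$ is Lipschitz on each $K_m$, with a deterministic constant.

By Corollary 1(iii), each pair $t\ne t'$ lies in one of the countably many sets
$$A=\{(t,t')\in K_m\times K_{m'}:\ |C_t(u_j)-C_{t'}(u_j)|\ge1/r\},\qquad m,m',j,r\in\mathbb N.$$
For a fixed pair in $A$, the coordinates of $\mathcal M(t)-\mathcal M(t')$ are independent and have densities bounded by $r/a_j$.

Cover $A$ by $O(\varepsilon^{-2p})$ balls of radius $\varepsilon$ centred in $A$. If $\mathcal M(t)=\mathcal M(t')$ somewhere in $A$, then the difference is $O(\varepsilon)$ at one of the centres. This has probability $O(\varepsilon^{-2p}\varepsilon^{2p+1})=O(\varepsilon)$. Letting $\varepsilon\to0$ shows that $\mathcal M$ is almost surely injective. ∎
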